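\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand\m{\mathrm{m}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[The Mahler measure of Bosman's family]{The Mahler measure of Bosman's family\\ for all values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertin and Zudilin related the Mahler measures of a genus~2 family $Q_k$ and an elliptic family $P_{2-k}$ for $k\le-1$ and $0\le k\le4$. We express $\m(Q_k)$ through Mahler measures of elliptic families for every real~$k$, give an integral formula for complex~$k$, and find all complex $k$ at which the two original identities hold. We also show that $\m(Q_k)/\m(P_{2-k})$ is irrational for almost all integers $k>4$.
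\end{abstract}

\maketitle

\section{Introduction}
\label{s-intro}

The (logarithmic) Mahler measure $\m(P)$ of a nonzero rational function $P(x,y)$ is the mean value of $\log|P|$ on the torus $|x|=|y|=1$. Among the families whose measures Boyd \cite{Boy98} compared numerically with $L$-values are
\begin{align*}
P_{2-k}(x,y)&=(x+1)(y+1)(x+y)-kxy,\\
Q_k(X,Y)&=Y^2+(X^4+kX^3+2kX^2+kX+1)Y+X^4.
\end{align*}
For generic $k$ the first defines an elliptic curve. The second, studied by Bosman \cite{Bos04}, defines a curve of genus~2 whose Jacobian has that elliptic curve as a factor. Bertin and Zudilin \cite{BZ16} proved that
\begin{equation}
\m(Q_k)=\m(P_{2-k})\quad(k\le-1),\qquad \m(Q_k)=2\m(P_{2-k})\quad(0\le k\le4).
\label{BZ}
\end{equation}
Lal\'\i n and Wu \cite{LW19} gave a second proof, for the same ranges, by means of the elliptic regulator. A companion identity for the shifted polynomial $Q_k(X-1,Y)$, found by Liu and Qin \cite{LQ}, is proved in \cite{RZ21,YLT}.

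For $k>4$ the derivative of $\m(Q_k)$ is an incomplete elliptic integral. This is pointed out in \cite{BZ16} as an obstruction to extending \eqref{BZ}, and we know of no earlier identity for $\m(Q_k)$ in that range apart from Bosman's evaluation at $k=8$. We show that the incomplete integral is accounted for by a different plane model of the same elliptic curve, namely
$$
T_k(x,y)=x(x+1)^2y^2+(x-1)^2\bigl(x^2+(2-k)x+1\bigr)y+(x-1)^4.
$$
The two models are birationally equivalent, since
\begin{equation}
P_{2-k}(x\eta,\eta)=\frac{(x+1)^2y}{(x-1)^6}\,T_k(x,y),
\quad\text{where}\;\;\eta=\frac{(x+1)y}{(x-1)^2}.
\label{birat}
\end{equation}

\begin{theorem}
\label{th1}
Let $k_0=(7+\sqrt{17})/2=5.5615\dots$. For every real $k$,
$$
\m(Q_k)=\begin{cases}
\m(P_{2-k}) & \text{if $k\le0$},\\
2\m(P_{2-k}) & \text{if $0\le k\le4$},\\
2\m(P_{2-k})+\m(T_0)-\m(T_k) & \text{if $4\le k\le k_0$},\\
\m(T_k) & \text{if $k\ge k_0$}.
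\end{cases}
$$
\end{theorem}

The proof rests on one change of variables in a double integral and does not use \eqref{BZ}. The next theorem covers complex parameters. In particular, it shows that the first two ranges in Theorem~\ref{th1} cannot be enlarged by a single point.

\begin{theorem}
\label{th2}
For every $k\in\mathbb C$,
$$
\m(P_{2-k})\le\m(Q_k)\le2\m(P_{2-k}),
$$
with equality on the left exactly for $k\in(-\infty,0]$ and on the right exactly for $k\in[0,4]$. On $[4,\infty)$ the quotient $\m(Q_k)/\m(P_{2-k})$ decreases strictly from $2$ to the limit~$1$. For $k\in\mathbb C\setminus(-\infty,4]$ and $\Re\sqrt{k-4}>0$,
\begin{equation}
\m(Q_k)=\Re\biggl\{\frac{\sqrt{k-4}}\pi\biggl(\int_{-\infty}^0+\,2\int_0^4\biggr)\frac{\m(P_{2-t})\,\d t}{(k-t)\sqrt{4-t}}\biggr\}.
\label{poisson}
\end{equation}
\end{theorem}

Boyd's conjectures concern integer $k$ and allow rational factors that vary with~$k$. One might therefore still hope that the quotient is rational at the integers $k>4$, perhaps after adding some constants. This fails almost always.

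\begin{theorem}
\label{th3}
Let $V\subset\mathbb C$ be a finite-dimensional $\mathbb Q$-vector space and let $d\ge1$. There is $\delta>0$ such that, for all but $O(K^{1-\delta})$ integers $k$ with $4<k\le K$, no nonzero polynomial of degree at most $d$ with coefficients in $V$ vanishes at $\bigl(\m(P_{2-k}),\m(Q_k)\bigr)$. In particular, $\m(Q_k)/\m(P_{2-k})$ is irrational for almost all positive integers~$k$.
\end{theorem}

We do not prove that the quotient is irrational for every integer $k>4$; see Section~\ref{s-concl}. Theorem~\ref{th3} uses the $G$-function method of Galochkin \cite{Gal74}, Bombieri \cite{Bom81} and the Chudnovskys \cite{CC85}. That method is also used by Baldi, Binyamini and Urbanik \cite{BBU} to exclude relations of bounded degree between periods at many points of a family.

Sections~\ref{s-genus2}--\ref{s-comp} contain the proofs of Theorems~\ref{th1} and~\ref{th2}, and Sections~\ref{s-mono} and~\ref{s-int} that of Theorem~\ref{th3}. In Section~\ref{s-concl} we extend the first and last cases of Theorem~\ref{th1}, for large $|k|$, to curves of any even genus.

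\section{The family of genus 2 curves}
\label{s-genus2}

As in \cite{BZ16}, write $\tilde g(k)=\m(Q_k)$ and $g(k)=\m(P_{2-k})$. For a function $f$ of $\lambda\in(0,4)$ put
$$
\av f=\frac1\pi\int_0^4\frac{f(\lambda)\,\d\lambda}{\sqrt{\lambda(4-\lambda)}}.
$$
This is the mean value of $f(2\pm(x+1/x))$ on $|x|=1$. We shall use throughout
$$
r=\frac\lambda{4-\lambda},\qquad
\Psi(\sigma)=\sigma+\lambda+\frac\lambda\sigma-k,\qquad
\tau=4+(4-\rho)\sigma.
$$
Since $\m(x\pm1)=0$, we have $\av{\log\lambda}=\av{\log r}=0$.

\begin{lemma}
\label{lem1}
The substitution $\rho=\lambda(1+1/\sigma)$ maps the set of real $(\lambda,\sigma)$ with $0<\lambda<4$, $\sigma\ne0,-1$, bijectively onto the set of real $(\rho,\sigma)$ with $\rho\sigma\tau>0$, and
$$
\frac{\d\rho\,\d\sigma}{\sqrt{\rho\sigma\tau}}=\frac{\d\lambda}{\sqrt{\lambda(4-\lambda)}}\,\frac{\d\sigma}{|\sigma|}.
$$
On these sets $\rho+\sigma=\Psi(\sigma)+k$ has the same sign as $\sigma$.
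\end{lemma}

\begin{proof}
We have
\begin{equation}
\rho\sigma=\lambda(1+\sigma),\qquad \tau=(4-\lambda)(1+\sigma),\qquad \frac{\partial\rho}{\partial\lambda}=\frac{1+\sigma}\sigma,
\label{subst}
\end{equation}
while $\rho\sigma\tau\le0$ for all real $\rho$ if $\sigma=0$ or $-1$. This gives the first assertion. For $\sigma>0$ clearly $\rho+\sigma>0$, and for $\sigma<0$ we have $\rho+\sigma\le\lambda-2\sqrt\lambda<0$.
\end{proof}

On a line $\rho+\sigma=k$ the substitution is a quadratic transformation between the elliptic integrals that Lal\'\i n and Wu \cite{LW19} compare through a $2$-isogeny. Using it in two variables lets us follow the boundary $\rho=4$, which is what makes the integral incomplete.

\begin{lemma}
\label{lem2}
For real $k$,
\begin{equation}
\tilde g(k)=\frac1\pi\iint_{\Omega}\frac{\d\rho\,\d\sigma}{\sqrt{\rho\sigma\tau}}=\av{\int_{I(\lambda)}\frac{\d\sigma}{|\sigma|}},
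\label{Qarea}
\end{equation}
where
\begin{align*}
\Omega&=\{0<\rho<4,\ \sigma>0,\ \rho+\sigma<k\}\cup\{0<\rho<4,\ \tau<0,\ \rho+\sigma>k\},\\
I(\lambda)&=\{\sigma>r:\Psi(\sigma)<0\}\cup\{\sigma<-1:\Psi(\sigma)>0\}.
\end{align*}
\end{lemma}

\begin{proof}
With $\rho=2-X-1/X$,
\begin{equation}
\frac{Q_k(X,X^2Y)}{X^4Y}=Y+\frac1Y+B,\qquad B=2+(4-\rho)(k-\rho).
\label{B}
\end{equation}
For real $B$, Jensen's formula shows that the mean of $\log|Y+1/Y+B|$ on $|Y|=1$ is the integral of $\d b/\sqrt{b^2-4}$ over the set $\{2<b<B\}\cup\{B<b<-2\}$. Put $b=2+(4-\rho)\sigma$, so that $b+2=\tau$, and integrate against $\d\rho/\bigl(\pi\sqrt{\rho(4-\rho)}\,\bigr)$. This gives the first equality.

Now apply Lemma~\ref{lem1}. For $\sigma>0$, the condition $0<\rho<4$ is equivalent to $0<\lambda<4$ and $\sigma>r$. The conditions $0<\rho<4$, $\tau<0$ force $\sigma<-1$, and then $0<\lambda<4$ by \eqref{subst}. Conversely, $\sigma<-1$ and $0<\lambda<4$ imply $0<\rho<\lambda<4$ and $\tau<0$.
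\end{proof}

\section{Two families of elliptic curves}
\label{s-ell}

Let $\sigma_\pm$ be the zeros of $\Psi$. Their product is $\lambda$, so we may label them so that $|\sigma_-|\le\sqrt\lambda\le|\sigma_+|$. With $\log^+u=\max(\log u,0)$, put
$$
\m_\pm(k)=\av{\log^+|\sigma_\pm/r|}.
$$
These are half-Mahler measures of $T_k$, in the sense introduced by Lal\'\i n, Samart and Zudilin \cite{LSZ}.

\begin{lemma}
\label{lem3}
For every $k\in\mathbb C$,
\begin{gather}
g(k)=\av{\log|\sigma_+|}=\tfrac12\av{\log|\sigma_+/\sigma_-|},
\label{g}\\
\m(T_k)=\m_+(k)+\m_-(k),\qquad \m_+(k)=g(k)+\av{\log^+|r/\sigma_+|}.
\label{T}
\end{gather}
\end{lemma}

\begin{proof}
By Jensen's formula the mean of $\log|\Psi|$ on the circle $|\sigma|=R$ is
$$
\log R+\log^+|\sigma_+/R|+\log^+|\sigma_-/R|.
$$
We have $P_{2-k}(x,y)=xy\,\Psi(x+y)$ with $\lambda=2+x/y+y/x$. If $x/y$ is fixed on the unit circle and $y$ runs over that circle, then $x+y$ runs uniformly over $|\sigma|=\sqrt\lambda$. This proves \eqref{g}, because $\av{\log\lambda}=0$. Similarly, $T_k(x,y)=x(x-1)^2y\,\Psi(-ry)$ with $\lambda=2+x+1/x$, and the choice $R=r$ gives the first formula in \eqref{T}. The second follows from $\log^+u=\log u+\log^+(1/u)$.
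\end{proof}

In the coordinates $\rho$ and $t=\rho+\sigma$, the product $\rho\sigma\tau$ becomes the quartic
$$
F_t(\rho)=\rho(t-\rho)\bigl(4+(4-\rho)(t-\rho)\bigr),
$$
with zeros $0$, $t$ and $\rho_{1,2}=\frac12\bigl(t+4\mp\sqrt{t(t-8)}\,\bigr)$. If the zeros are real and distinct, say $e_1<e_2<e_3<e_4$, then
\begin{equation}
\int_{e_1}^{e_2}\frac{\d\rho}{\sqrt{F_t(\rho)}}=\int_{e_3}^{e_4}\frac{\d\rho}{\sqrt{F_t(\rho)}}.
\label{cauchy}
\end{equation}
This is Cauchy's theorem: $F_t^{-1/2}$ is single-valued outside the two segments and is $O(\rho^{-2})$ at infinity.

\begin{lemma}
\label{lem4}
For real $k$, the zeros $\sigma_\pm$ are either complex conjugate or both real with the sign of~$k$, and
\begin{equation}
2g(k)=\frac1\pi\iint\frac{\d\rho\,\d t}{\sqrt{F_t(\rho)}},
\label{Parea}
\end{equation}
the integral being over all $(\rho,t)$ with $F_t(\rho)>0$ and $t$ between $0$ and $k$.
\end{lemma}

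\begin{proof}
For real $\sigma\ne0$ the number $t=\sigma+\lambda+\lambda/\sigma$ has the sign of $\sigma$, as in Lemma~\ref{lem1}. This gives the first claim. The set of real $\sigma$ for which $t$ is strictly between $0$ and $k$ is therefore the open interval between $\sigma_-$ and $\sigma_+$ if these are real, and is empty otherwise. In both cases the integral of $\d\sigma/|\sigma|$ over it is $\log|\sigma_+/\sigma_-|$. Now use \eqref{g} and Lemma~\ref{lem1}.
\end{proof}

For $0<t<8$ the zeros $\rho_{1,2}$ are not real, and for $t>8$ we have $4<\rho_1<\rho_2<t$. Differentiating \eqref{Qarea} and \eqref{Parea}, and using \eqref{cauchy}, we obtain
\begin{equation}
\begin{gathered}
\pi\tilde g'(k)=\int_0^{\min(k,4)}\frac{\d\rho}{\sqrt{F_k}}\quad(k>0),\\
2\pi g'(k)=\int_0^k\frac{\d\rho}{\sqrt{F_k}}\quad(0<k<8),\qquad
\pi g'(k)=\int_0^{\rho_1}\frac{\d\rho}{\sqrt{F_k}}\quad(k>8).
\end{gathered}
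\label{der}
\end{equation}
Formula \eqref{Parea} also shows that $g(0)=0$ and that $g(k)>0$ for real $k\ne0$.

\section{Comparison}
\label{s-comp}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Suppose first that $k\le0$. Then $\Psi(\sigma)>0$ for $\sigma>0$, so only the part $\sigma<-1$ of $I(\lambda)$ is present.

If $k\le-1$, then $\Psi(-1)=-1-k\ge0$, whence $\sigma_+\le-1\le\sigma_-$ and $I(\lambda)=(\sigma_+,-1)$. By \eqref{Qarea} and \eqref{g}, $\tilde g(k)=\av{\log|\sigma_+|}=g(k)$.

If $-1<k\le0$, then $\tilde g(k)$ is the contribution of the region $\sigma<-1$, that is $\rho>t+1$, to the right-hand side of \eqref{Parea}. For $-1<t<0$ the zeros of $F_t$ are $t<0<\rho_1<\rho_2$. Moreover $0<t+1<\rho_1$, because $F_t(t+1)=-(t+1)^2<0$ and $t+1<(\rho_1+\rho_2)/2$. So of the two intervals $(t,0)$ and $(\rho_1,\rho_2)$ on which $F_t>0$, exactly the second contributes. By \eqref{cauchy} it gives half of the total, and again $\tilde g(k)=g(k)$.

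From now on let $k\ge0$. Then only the part $\sigma>r$ of $I(\lambda)$ is present. It is $(\sigma_-,\sigma_+)\cap(r,\infty)$ if the zeros are real, and is empty if they are complex conjugate. Hence
\begin{equation}
\tilde g(k)=\m_+(k)-\m_-(k)\qquad(k\ge0).
\label{half}
\end{equation}

If $k\le4$, a positive zero $\sigma$ of $\Psi$ satisfies $\lambda+\lambda/\sigma=k-\sigma<4$, that is, $\sigma>r$. Therefore $\tilde g(k)=\av{\log|\sigma_+/\sigma_-|}=2g(k)$.

For the other two cases define $\lambda_0$ by $\sqrt{\lambda_0}=(\sqrt{17}-1)/2$. Then
$$
r<\sqrt\lambda\iff\lambda<\lambda_0,\qquad\text{and}\qquad k_0=4+\sqrt{\lambda_0}=\lambda_0+2\sqrt{\lambda_0}.
$$

Let $k\ge k_0$. For $\lambda\ge\lambda_0$ we have $|\sigma_-|\le\sqrt\lambda\le r$. For $\lambda<\lambda_0$ we have
$$
\Psi(r)=r+4-k<\sqrt{\lambda_0}+4-k_0=0,
$$
so that $0<\sigma_-<r<\sigma_+$. Thus $\m_-(k)=0$, and $\tilde g(k)=\m(T_k)$ by \eqref{T} and \eqref{half}.

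Let $0\le k\le k_0$. For $\lambda\le\lambda_0$ we have $|\sigma_+|\ge\sqrt\lambda\ge r$. For $\lambda>\lambda_0$ we have $|k-\lambda|<2\sqrt\lambda$, so the zeros are complex conjugate and $|\sigma_+|=\sqrt\lambda$. Thus $\av{\log^+|r/\sigma_+|}$ does not depend on $k\in[0,k_0]$. By \eqref{T} and \eqref{half}, neither does
$$
\tilde g(k)+\m(T_k)-2g(k)=2\m_+(k)-2g(k).
$$
Its value at $k=0$ is $\m(T_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
We start with the quotient $\tilde g/g$ on $[4,\infty)$. For $k\ge k_0$ we have just seen that
\begin{equation}
\tilde g(k)-g(k)=\av{\log^+|r/\sigma_+|}.
\label{diff}
\end{equation}
As $k\ge0$ grows, $|\sigma_+|$ is nondecreasing and tends to infinity. Hence \eqref{diff} is nonincreasing and tends to~$0$. It is positive because $r\to\infty$ as $\lambda\to4$. Since $g$ is positive and strictly increasing, $\tilde g/g$ decreases strictly to $1$ on $[k_0,\infty)$.

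For $4<k<8$ put $\kappa=k-4$. By \eqref{der} and the substitution $\rho=k-\kappa u$,
$$
\pi(2g'-\tilde g')=\int_4^k\frac{\d\rho}{\sqrt{F_k}}
=\int_0^1\frac{\d u}{\sqrt{u(1-u+4/\kappa)\bigl(4-\kappa^2u(1-u)\bigr)}}.
$$
This increases strictly with $k$, while $\tilde g'$ is positive and decreases. So $\beta=(2g'-\tilde g')/\tilde g'$ vanishes on $(0,4)$ and is positive and strictly increasing on $(4,8)$. For $4<k<8$ we get
$$
2g(k)-\tilde g(k)=\int_0^k\beta(t)\tilde g'(t)\,\d t<\beta(k)\tilde g(k),
$$
which says that $(2g-\tilde g)/\tilde g$ has positive derivative. As $k_0<8$, the quotient $\tilde g/g$ decreases strictly on all of $[4,\infty)$. Together with Theorem~\ref{th1}, this proves the inequalities and determines the cases of equality for real~$k$.

Both $g$ and $\tilde g$ are continuous on $\mathbb C$ and are $O(\log(2+|k|))$. For $g$ this follows from \eqref{g} and $\sqrt\lambda\le|\sigma_+|\le|k|+6$; for $\tilde g$ it follows from \eqref{B} and Jensen's formula. On the torus, $P_{2-k}/(xy)+k$ is real and independent of $k$, so $g$ is harmonic off the real line. The expression \eqref{B} equals $(4-\rho)(k-\alpha)$, where
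$$
\alpha=\rho-\frac{2+Y+1/Y}{4-\rho}\le4
$$
almost everywhere on the torus, so $\tilde g$ is harmonic off $(-\infty,4]$.

A harmonic function of logarithmic growth in a half-plane, continuous up to the boundary, is the Poisson integral of its boundary values. The functions $\tilde g-g$ and $2g-\tilde g$ are nonnegative on $\mathbb R$ and not identically zero there. Hence they are strictly positive off~$\mathbb R$. The same principle applied to $\tilde g(4+z^2)$ in $\Re z>0$ gives
$$
\tilde g(4+z^2)=\frac1\pi\Re\int_0^\infty\frac{2z}{z^2+u^2}\,\tilde g(4-u^2)\,\d u.
$$
Substituting $t=4-u^2$ and using Theorem~\ref{th1}, we obtain \eqref{poisson}.
\end{proof}

\section{Monodromy of the difference}
\label{s-mono}

In this section and the next, $g$ and $\tilde g$ denote the holomorphic functions obtained by analytic continuation from the real ray $k>8$. Put
$$
\kappa=k-4,\qquad H=\pi(\tilde g-g),\qquad \Phi=H/\sqrt\kappa.
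$$

Let $C\ge2$. We say that a series $\sum_{n\ge0}c_nk^{-n}\in\mathbb Q[[1/k]]$ has \emph{size at most $C$} if, for all $n$, both $|c_n|$ and the least common denominator of $c_0,\dots,c_n$ are at most $C^{n+1}$. The derivative of such a series, and the sum and product of two of them, have size $C^{O(1)}$. By the binomial theorem, the shift $k\mapsto k+a$ with $a\in\mathbb Z$ gives a series of size at most $C+|a|$.

\begin{lemma}
\label{lem5}
For large $k$, the functions $g(k)-\log k$ and $\Phi(k)$ are given by series in $\mathbb Q[[1/k]]$ of finite size.
\end{lemma}

\begin{proof}
Expanding the logarithm on the torus gives $g(k)=\log k-\sum_{n\ge1}c_nk^{-n}/n$, where the integer $c_n\in[0,8^n]$ is the constant term of $\bigl((x+1)(y+1)(x+y)/(xy)\bigr)^n$. Since $\operatorname{lcm}(1,\dots,n)=e^{O(n)}$, the first claim follows.

By \eqref{der}, $H'=-\int_4^{\rho_1}\d\rho/\sqrt{\rho\sigma\tau}$ with $\sigma=k-\rho$. Take $v=\sqrt\tau$ as the variable, and write $p=4-v^2=(\rho-4)\sigma$ and $\omega=\sqrt{1-4p/\kappa^2}$. Then $2\sigma=\kappa(1+\omega)$, $\rho\sigma=4\sigma+p$ and $\d p=\kappa\omega\,\d\rho$, so that
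$$
H'=-2\kappa^{-3/2}\int_0^2\frac{\d v}{\omega\sqrt{2+2\omega+p/\kappa}}.
$$
The integrand is holomorphic in $1/\kappa$ near $0$, uniformly in $v$. Its $n$th Taylor coefficient is a polynomial in $p$ of degree at most $n$ with coefficients in $2^{-4n-1}\mathbb Z$. Therefore $H'=-\sum_{n\ge0}b_n\kappa^{-n-3/2}$, where $b_n$ grows at most exponentially and $2^{4n}\operatorname{lcm}(1,\dots,2n+1)\,b_n\in\mathbb Z$. We saw after \eqref{diff} that $H\to0$ as $k\to+\infty$. Hence
$$
\Phi=\sum_{n\ge0}\frac{2b_n}{2n+1}\,\kappa^{-n-1}=\frac4\kappa-\frac4{9\kappa^2}+\dotsb,
$$
and it remains to shift the variable by~$4$.
\end{proof}

The Picard--Fuchs equation used in \cite{BZ16} corresponds, in the variable $k$, to the operator
$$
\cL=\frac{\d}{\d k}\,k(k+1)(k-8)\,\frac{\d}{\d k}+(k-2).
$$
Its singularities are regular, with exponents $0,0$ at each of $-1,0,8$ and exponents $1,1$ at infinity.

\begin{lemma}
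\label{lem6}
We have $\cL g'=0$ and $\cL H'=-\frac12(k+16)\kappa^{-3/2}$.
\end{lemma}

\begin{proof}
Direct differentiation gives $\cL F_k^{-1/2}=\dfrac{\partial}{\partial\rho}\bigl(\rho^2U(\rho)F_k^{-3/2}\bigr)$, where
$$
U(\rho)=(k-2)\rho^3-(k^2+7k-6)\rho^2+(9k^2+16k+4)\rho-(20k^2+18k+16).
$$
Integrate over a loop around $[0,\rho_1]$ and over the segment $[0,4]$, and use \eqref{der} together with $U(4)=-2(k+16)$ and $F_k(4)=16\kappa$.
\end{proof}

Thus $\mathbf y=(g,g',g'',\Phi,\Phi',\Phi'')$ can be continued along every path that avoids $\Sigma=\{-1,0,4,8\}$.

\begin{lemma}
\label{lem7}
Let $a_1,\dots,a_s$ be integers at mutual distances at least $10$. Then the $6s$ components of $\mathbf y(k+a_1),\dots,\mathbf y(k+a_s)$ are algebraically independent over $\mathbb C(k)$.
\end{lemma}

\begin{proof}
Fix a real base point $k_*>8$. We first show that the values at $k_*$ of the branches of $\mathbf y$ are Zariski dense in $\mathbb C^6$.

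Let $\cW$ be the three-dimensional space of germs $w$ at $k_*$ with $\cL w'=0$. Differentiation identifies $\cW/\mathbb C$ with $\cW'=\ker\cL$. Let $\Gamma$ be the monodromy group of $\cW\oplus\mathbb CH$. By Lemma~\ref{lem6}, each $\gamma\in\Gamma$ preserves $\cW$, and $\gamma H\in\varepsilon(\gamma)H+\cW$, where $\varepsilon(\gamma)=\pm1$ is the factor acquired by $\sqrt\kappa$. We use three elements of~$\Gamma$.
\begin{itemize}
\item A simple loop $\gamma_4$ around $4$ acts trivially on $\cW$, and $\varepsilon(\gamma_4)=-1$.
\item The loop $\gamma_\infty$ along a large circle satisfies $\gamma_\infty g=g+2\pi i$ and $\gamma_\infty H=-H$, by Lemma~\ref{lem5}.
\item The loop $\gamma_8$, which approaches $8$ along the real axis and encircles it, has $\varepsilon(\gamma_8)=1$ and $\gamma_8H'\ne H'$. Indeed, $\tilde g'$ is holomorphic at $8$ by \eqref{der}. On the other hand, $F_8=\rho(8-\rho)(\rho-6)^2$ shows that $g'(k)\to\infty$ as $k\to8^+$. As the exponents are $0,0$, the function $g'$ has a logarithmic branch point there.
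\end{itemize}

The local monodromies of $\cL$ are nontrivial and unipotent. A common eigenvector in $\cW'$ would be a single-valued solution, hence entire and vanishing at infinity, which is impossible. So $\cW'$ is irreducible, and the image of $\Gamma$ in $\mathrm{GL}(\cW')$ contains two unipotent elements with different fixed lines. Its Zariski closure therefore contains $\mathrm{SL}_2$, and $\Gamma g'$ is dense in $\cW'$. Since $\gamma\gamma_\infty^ng=\gamma g+2\pi in$, the orbit $\Gamma g$ is dense in $\cW$. Moreover, a $\Gamma$-stable subspace of $\cW$ with a nonconstant element maps onto $\cW'$. It then contains some $g+c$, hence the constants, and so equals~$\cW$.

Let $\Gamma_1$ be the normal subgroup of elements that act trivially on $\cW$ and have $\varepsilon=1$. The set $\Lambda=\{\gamma H-H:\gamma\in\Gamma_1\}$ is an additive subgroup of $\cW$. It is $\Gamma$-stable, because
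$$
\alpha(\gamma H-H)=\varepsilon(\alpha)(\alpha\gamma\alpha^{-1}H-H)\qquad(\alpha\in\Gamma).
$$
Suppose that $\Lambda$ consists of constants. Every commutator with $\gamma_4$ lies in $\Gamma_1$, so $\gamma_4$ then commutes with $\Gamma$ on $\cW'\oplus\mathbb CH'$. Its $(-1)$-eigenline in that space is $\Gamma$-stable and complementary to $\cW'$, so $\Gamma$ acts on it through $\varepsilon$. The eigenvalues of $\gamma_\infty$ are $1,1,-1$, so the line must be $\mathbb CH'$. This contradicts $\gamma_8H'\ne H'$. Consequently $\Lambda$ spans $\cW$ and, being a subgroup, is Zariski dense in it.

Multiplying by $\gamma_4$ if necessary, we can write any element of $\Gamma g$ as $\gamma g$ with $\varepsilon(\gamma)=1$. The $\Gamma_1$-orbit of $(\gamma g,\gamma H)$ is $\{\gamma g\}\times(\gamma H+\Lambda)$. Hence the pairs $(\gamma g,\gamma H)$ with $\varepsilon(\gamma)=1$ are dense in $\cW\times(H+\cW)$. Sending $(w_1,w_2)$ to the $2$-jets of $w_1$ and $w_2/\sqrt\kappa$ at $k_*$ is an affine isomorphism of this space with $\mathbb C^6$. The density claim follows.

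The sets $\Sigma-a_i$ are pairwise disjoint. A simple loop around one point of their union therefore changes only one of the vectors $\mathbf y(k+a_i)$, and the branches of these $s$ vectors can be chosen independently. A polynomial relation over $\mathbb C[k]$ persists under continuation. At every large real $k_*$ it thus vanishes on a product of $s$ dense subsets of $\mathbb C^6$, so it is the zero polynomial.
\end{proof}

\section{Integer parameters}
\label{s-int}

The expansions of the two Mahler measures involve $\pi$ and $\log k$, so theorems on values of $G$-functions do not apply to them directly. We shall eliminate these numbers between several nearby values of $k$. For this we need a linear independence theorem in which the threshold depends polynomially on the size. The following lemma is such a version of the theorem of the Chudnovskys \cite{CC85}. We repeat their argument, with Shidlovsky's zero estimate \cite{Shi89}, in order to exhibit the dependence.

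\begin{lemma}
\label{lem8}
For integers $M\ge2$ and $\mu\ge1$ there is $c=c(M,\mu)$ with the following property. Let $f$ be a column of series $f_1=1,f_2,\dots,f_M$ of size at most $C$, linearly independent over $\mathbb C(k)$. Suppose that $qf'=Af$, where $q\in\mathbb Z[k]$ is nonzero with coefficients bounded by $C$, the matrix $A$ has entries in $\mathbb Q[k]$, and all these polynomials have degree at most $\mu$. Then $f_1(N),\dots,f_M(N)$ are linearly independent over $\mathbb Q$ for every integer $N\ge C^c$.
\end{lemma}

\begin{proof}
Fix an integer $N\ge2C$, so that the series converge at $N$ and $q(N)\ne0$. Let $n$ be large, and put $E=(2\mu+1)n$ and $D=(M-1)E+n$. The constants implied by $O(\cdot)$ depend only on $M$ and $\mu$. The degree of a Laurent series in $1/k$ is the largest exponent of $k$ occurring in it.

Siegel's lemma, for $(M-1)E$ equations in $D+1$ unknowns, gives a nonzero $u\in\mathbb Z[k]$ of degree at most $D$, with coefficients bounded by $C^{O(n)}$, such that
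$$
uf=v+w,\qquad v\in\mathbb Q[k]^M,\quad\deg w<-E.
$$
The first component of $v$ is $u$, so $v\ne0$. With $\nabla=\d/\d k-A/q$, put
$$
u_j=\frac{q^ju^{(j)}}{j!}\in\mathbb Z[k],\qquad v_j=\frac{q^j\nabla^jv}{j!},\qquad w_j=\frac{q^j\nabla^jw}{j!}.
$$
Since $\nabla f=0$, we have $u_jf=v_j+w_j$. Clearly $\deg u_j\le D+\mu j$. The identity $q^{j+1}\nabla^{j+1}=(q\,\d/\d k-A-jq')\,q^j\nabla^j$ shows that $v_j$ is polynomial and that $\deg w_j<-E+\mu j$. Expanding by multilinearity, we find that $\Delta=\det(v_0,\dots,v_{M-1})$ has degree at most
$$
D-(M-1)E+\mu M^2=n+\mu M^2.
$$

We claim that $\Delta\ne0$ for large $n$. Let $Z$ be a fundamental matrix of the system near $N$, and write $v=Z\hat v$, so that $\nabla^jv=Z\hat v^{(j)}$. If $\Delta=0$, the $v_j$ span a proper subspace $S$ of $\mathbb C(k)^M$. By the Wronskian criterion applied to $\hat v$, over the field of meromorphic germs $S$ has a basis of constant linear combinations of the columns of $Z$. The ratios of the Pl\"ucker coordinates of $S$ are thus rational functions which are quotients of elements of a fixed finite-dimensional complex space, the one spanned by the minors of $Z$. Writing these elements in a basis over $\mathbb C(k)$, we see that the degrees of such rational functions are bounded independently of $n$. Hence $\ell v=0$ for some nonzero row $\ell$ of polynomials of bounded degree. Then $u\,\ell f=\ell w$, so $\deg\ell f<\deg\ell-E$. But $\ell f$ is a nonzero element of a fixed finite-dimensional space of Laurent series, so its degree is bounded below. This proves the claim.

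Up to a factor that is holomorphic and nonzero at $N$, the polynomial $\Delta$ is the Wronskian of $\hat v$. If the vectors $v_j(N)$, $j\le2n$, did not span $\mathbb Q^M$, a nontrivial constant combination of the components of $\hat v$ would vanish at $N$ to order greater than $2n$. Then $\Delta$ would vanish to order greater than $2n-M$, which exceeds its degree for large $n$. So these vectors span $\mathbb Q^M$.

Suppose now that $bf(N)=0$ for a nonzero row $b$ of integers. Choose $j\le2n$ with $bv_j(N)\ne0$. Since $\deg w_j<-n$, the vector $v_j$ is the polynomial part of $u_jf$. Hence the rational number $bv_j(N)$ has denominator at most $C^{O(n)}$. The coefficient of $k^{-i}$ in $w_j$ is bounded by $C^{O(n)+i}$ and vanishes for $i\le n$. Therefore
$$
C^{-O(n)}\le|bv_j(N)|=|bw_j(N)|\le\|b\|\,C^{O(n)}N^{-n}.
$$
Taking $n$th roots and letting $n\to\infty$, we get $N\le C^{O(1)}$.
\end{proof}

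\begin{proof}[Proof of Theorem~\textup{\ref{th3}}]
Let $\xi_1,\dots,\xi_e$ be a basis of $V$, and put $\xi=(\pi,\xi_1,\dots,\xi_e)$ and $s=e+3$. Implied constants now depend only on $d$ and $e$. Call an integer $k>8$ exceptional if some nonzero polynomial $\sum_j\xi_j\Pi_j$, where the $\Pi_j$ have rational coefficients and degree at most $d$, vanishes at $(g(k),\tilde g(k))$. For such $k$, consider
$$
G_k(p,u,v)=\prod_{\pm}\biggl(p_0^d\sum_{j=1}^ep_j\,\Pi_j\Bigl(u,\,u\pm\frac{\sqrt{k-4}\,v}{p_0}\Bigr)\biggr),
\qquad p=(p_0,\dots,p_e).
$$
This is a polynomial over $\mathbb Q$ of degree at most $4d+2$. It vanishes at $(\xi,g(k),\Phi(k))$, and $G_k(\xi,u,v)$ is not identically zero.

Let $k_1<\dots<k_s$ be exceptional, with gaps at least $10$. The equations $G_{k_i}(p,u_i,v_i)=0$, $1\le i\le s$, define an algebraic set in $\mathbb C^{e+1+2s}$ containing the point
$$
p=\xi,\qquad u_i=g(k_i),\qquad v_i=\Phi(k_i).
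$$
Its fibres over all $p$ near $\xi$ have dimension at most $s$, so its dimension at this point is at most $e+1+s=2s-2$. The union of its components of dimension at most $2s-2$ is defined over $\mathbb Q$, and by B\'ezout's inequality it has total degree at most $d_1=(4d+2)^s$. The image of this union under the linear map to
$$
(u_2-u_1,\dots,u_s-u_1,v_1,\dots,v_s)\in\mathbb C^{2s-1}
$$
therefore lies in a hypersurface of degree at most $d_1$. The ideal of the image is defined over $\mathbb Q$, so the hypersurface may be chosen over $\mathbb Q$ too. Thus the numbers $g(k_i)-g(k_1)$, $i\ge2$, and $\Phi(k_i)$, $i\ge1$, satisfy a nontrivial relation over $\mathbb Q$ of degree at most~$d_1$.

Put $a_i=k_i-k_1$ and consider the following $6s-1$ functions of $k$: the differences $g(k+a_i)-g(k)$ for $i\ge2$, and the last five components of each $\mathbf y(k+a_i)$. By Lemma~\ref{lem5} and the expansion of $\log(1+a_i/k)$, they are series of size $a_s^{O(1)}$. Let $f$ be the column of all monomials of degree at most $d_1$ in them. Its entries have size $a_s^{O(1)}$, and they are linearly independent over $\mathbb C(k)$ by Lemma~\ref{lem7}.

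By Lemma~\ref{lem6}, $g'''$ is a $\mathbb Q(k)$-linear combination of $g',g''$, and $\Phi'''$ is one of $1,\Phi,\Phi',\Phi''$. Let $q_0\in\mathbb Z[k]$ be a common denominator of the coefficients. Then $qf'=Af$ with $q=\prod_iq_0(k+a_i)$, where $q$ and the polynomial matrix $A$ have bounded degree and the coefficients of $q$ are bounded by $a_s^{O(1)}$. The entries of $f(k_1)$ are linearly dependent over $\mathbb Q$. Lemma~\ref{lem8} therefore gives
$$
k_1\le(k_s-k_1)^{1/\delta}
$$
for some $\delta=\delta(d,e)\in(0,1)$.

It follows that for $N>8$ the interval $[N,N+N^\delta)$ contains fewer than $10s$ exceptional integers, since otherwise we could take every tenth one. So $[N,2N)$ contains $O(N^{1-\delta})$ of them, and summing over dyadic intervals completes the proof. The last assertion of the theorem is the case $V=\mathbb Q$, $d=1$.
\end{proof}

\section{Conclusion}
\label{s-concl}

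Lemma~\ref{lem1} makes no use of the fact that the level sets $\rho+\sigma=k$ are lines, so it also produces identities in higher genus. For a real polynomial $\varphi$ of degree $n\ge1$, and with $\eta$ as in \eqref{birat}, define
\begin{align*}
Q_{k,\varphi}(X,Y)&=Y+2+\frac1Y+\Bigl(X+2+\frac1X\Bigr)\Bigl(k-\varphi\Bigl(2-X-\frac1X\Bigr)\Bigr),\\
P_{k,\varphi}(x,y)&=x+y-k+\varphi\biggl(\frac{(x+y)(x+y+1)}{xy}\biggr),\\
T_{k,\varphi}(x,y)&=P_{k,\varphi}(x\eta,\eta).
\end{align*}
For generic $k$ the first defines a curve of genus $2n$ and the other two a curve of genus $n$. For $\varphi(\rho)=\rho$ their measures are those of $Q_k$, $P_{2-k}$ and $T_k$.

\begin{theorem}
\label{th4}
Let $K_\varphi=2+\max\{|\varphi(\rho)|:\rho\in\mathbb C,\ |\rho|\le8\}$. Then $\m(Q_{k,\varphi})=\m(P_{k,\varphi})$ for $k<-K_\varphi$, and $\m(Q_{k,\varphi})=\m(T_{k,\varphi})$ for $k>K_\varphi$.
\end{theorem}

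\begin{proof}
Lemma~\ref{lem2} holds for $Q_{k,\varphi}$, with the same proof, if we replace $\rho+\sigma$ by $\varphi(\rho)+\sigma$ and set $\Psi(\sigma)=\sigma+\varphi(\lambda+\lambda/\sigma)-k$. In the region $|\sigma|\ge\lambda/4$ we have $|\Psi(\sigma)-(\sigma-k)|\le K_\varphi-2$. By Rouch\'e's theorem on the circle $|\sigma-k|=K_\varphi-1$, the function $\Psi$ has exactly one zero $\sigma_+$ in this region. This zero is simple and real, has the sign of $k$, and satisfies $|\sigma_+|>2$.

By Jensen's formula in the variable $1/\sigma$, the mean of $\log|\Psi|$ on $|\sigma|=R\ge\lambda/4$ is $\log\max(R,|\sigma_+|)$. Taking $R=\sqrt\lambda$ and $R=r$ as in Lemma~\ref{lem3}, we get
$$
\m(P_{k,\varphi})=\av{\log|\sigma_+|},\qquad \m(T_{k,\varphi})=\av{\log^+|\sigma_+/r|}.
$$
Finally, $I(\lambda)=(\sigma_+,-1)$ for $k<-K_\varphi$, and $I(\lambda)=\{\sigma:r<\sigma<\sigma_+\}$ for $k>K_\varphi$.
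\end{proof}

One question about the original family remains. We expect that, for a nonzero integer $k$, the quotient $\m(Q_k)/\m(P_{2-k})$ is rational only when $k\le4$. The proof of Theorem~\ref{th3} needs several exceptional parameters close to each other, so it cannot exclude isolated exceptions and says nothing about any individual~$k$.

\begin{thebibliography}{99}

\bibitem{BBU}
G.~Baldi, G.~Binyamini and D.~Urbanik,
\emph{Algebraic Hodge generic points are dense},
preprint (2026), arXiv:2606.08882.

\bibitem{BZ16}
M.\,J.~Bertin and W.~Zudilin,
\emph{On the Mahler measure of a family of genus $2$ curves},
Math. Z. \textbf{283} (2016), 1185--1193; arXiv:1405.4396.

\bibitem{Bom81}
E.~Bombieri,
\emph{On $G$-functions},
in: Recent progress in analytic number theory, vol.~2, Academic Press, London, 1981, 1--67.

\bibitem{Bos04}
J.~Bosman,
\emph{Boyd's conjecture for a family of genus $2$ curves},
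thesis, Universiteit Utrecht, 2004.

\bibitem{Boy98}
D.\,W.~Boyd,
\emph{Mahler's measure and special values of $L$-functions},
Experiment. Math. \textbf{7} (1998), 37--82.

\bibitem{CC85}
D.\,V.~Chudnovsky and G.\,V.~Chudnovsky,
\emph{Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions},
in: Number theory (New York, 1983--84), Lecture Notes in Math. \textbf{1135}, Springer, Berlin, 1985, 9--51.

\bibitem{Gal74}
A.\,I.~Galochkin,
\emph{Estimates from below of polynomials in the values of analytic functions of a certain class},
Math. USSR Sb. \textbf{24} (1974), 385--407.

\bibitem{LSZ}
M.~Lal\'\i n, D.~Samart and W.~Zudilin,
\emph{Further explorations of Boyd's conjectures and a conductor $21$ elliptic curve},
J. London Math. Soc. (2) \textbf{93} (2016), 341--360; arXiv:1507.08743.

\bibitem{LW19}
M.~Lal\'\i n and G.~Wu,
\emph{Regulator proofs for Boyd's identities on genus $2$ curves},
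Int. J. Number Theory \textbf{15} (2019), 945--967; arXiv:1811.05189.

\bibitem{LQ}
H.~Liu and H.~Qin,
\emph{Mahler measure of polynomials defining genus $2$ and $3$ curves},
arXiv:1910.10884.

\bibitem{RZ21}
B.~Ringeling and W.~Zudilin,
\emph{Exercising in complex Mahler measures: diamonds are not forever},
arXiv:2109.14380.

\bibitem{Shi89}
A.\,B.~Shidlovskii,
\emph{Transcendental numbers},
de Gruyter Stud. Math. \textbf{12}, de Gruyter, Berlin, 1989.

\bibitem{YLT}
Q.~Yang, H.~Liu and G.~Tang,
\emph{A shifted Mahler measure identity for Boyd's family},
arXiv:2202.09974.

\end{thebibliography}

\end{document}
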